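\documentclass[envcountsame]{llncs}

\usepackage{amsmath,amssymb}

\newcommand{\LCR}{\mathsf{LCR}}
\newcommand{\sL}{\mathtt{L}}
\newcommand{\sD}{\mathtt{D}}
\newcommand{\sC}{\mathtt{C}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\prog}{\mathcal{A}}
\newcommand{\post}{\mathit{post}}
\newcommand{\last}{\mathit{last}}

\begin{document}

\title{Leader Contributor Reachability\\ by Merging Computations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We revisit Leader Contributor Reachability ($\LCR$), the safety verification problem for one leader and arbitrarily many identical contributors that share a memory cell.
Chini, Meyer, and Saivasan proved it fixed-parameter tractable in the size $\sL$ of the leader and the size $\sD$ of the data domain.
They later improved the dependence on the parameters from $(\sL\cdot\sD)^{\bigO(\sL\cdot\sD)}$ to $(\sL+\sD)^{\bigO(\sL+\sD)}$.

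We give a short, self-contained proof of a stronger bound: $\LCR$ is decidable in time $\bigO((\sL\cdot\sD)^{\sL}\cdot\sC^2)$, where $\sC$ is the size of a contributor.
The proof rests on one observation.
Two computations that agree up to loops of the leader can be merged into one.
The same observation also yields the known $\bigO^*(2^{\sC})$ bound.
\end{abstract}

\section{Introduction}

We consider programs in which a leader thread and an unknown number of identical contributor threads read and write one memory cell~\cite{Hague11,EGM13}.
The problem $\LCR$ asks whether the leader can be driven into an unsafe state.
It is $\mathsf{NP}$-complete~\cite{EGM13}, so one would like to know which parts of the input are responsible for the cost.
The candidates are the number $\sL$ of leader states, the number $\sD$ of memory values, and the number $\sC$ of contributor states.

The main theorem of Chini, Meyer, and Saivasan~\cite{CMS18} confines the exponential part to $\sL$ and $\sD$.
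It states that $\LCR$ is decidable in time
\begin{equation}\label{eq:old}
\bigO\bigl((\sL\cdot(\sD+1))^{\sL\cdot\sD}\cdot\sD^{\sD}\cdot\sL^4\cdot\sD^2\cdot\sC^2\bigr).
\end{equation}
Their proof cuts a computation at the \emph{first writes}, the moments when a value is written by a contributor for the first time.
It compresses the pieces into a witness, and it calls a witness valid if suitable runs of the contributors embed into it.
To recover a computation from a valid witness, it schedules groups of contributors and accounts for how many are left in each group.
The faster algorithm in~\cite{CMS19} keeps witnesses, first writes, and validity.
On top of them, it adds a dynamic programming over short witnesses.

Our proof needs none of these notions.
We describe a computation by its \emph{skeleton}, a loop-free sequence of leader states and memory values.
Two computations with the same skeleton can be merged: the leader walks along the skeleton once, and in each state it performs the loops of both.
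Hence, contributor states that are reachable separately along a skeleton are reachable together.
It is then enough to store one set of contributor states per skeleton, and these sets are the least solution of two inclusion rules.
Correctness takes one lemma on merging and a direct check of the two rules.

The argument also gives a better bound, as the table shows.
The parameter $\sD$ leaves the exponent, so $\LCR$ is in polynomial time for every fixed $\sL$.
The bounds stated in~\cite{CMS18,CMS19} do not imply this.
The second algorithmic result of~\cite{CMS18} on $\LCR$, for the parameter $\sC$, follows with little extra work.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\scriptsize
\begin{tabular}{|l|l|l|l|}
\hline
Problem & Bound in \cite{CMS18} & Bound in \cite{CMS19} & This paper\\
\hline\hline
$\LCR(\sD,\sL)$ & $\bigO^*((\sL\cdot(\sD+1))^{\sL\cdot\sD}\cdot\sD^{\sD})$ & $\bigO^*((\sL+\sD)^{\bigO(\sL+\sD)})$ & $\bigO((\sL\cdot\sD)^{\sL}\cdot\sC^2)$\\
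\hline
$\LCR(\sC)$ & $\bigO(2^{\sC}\cdot\sC^4\cdot\sL^2\cdot\sD^2)$ & as in \cite{CMS18} & $\bigO(2^{\sC}\cdot\sD\cdot(\sL^2+\sC^2))$\\
\hline
\end{tabular}
\end{center}

We do not revisit the lower bounds of~\cite{CMS18} or its results on bounded-stage reachability.
The only outside result we use is the linear-time algorithm for Horn formulas~\cite{DG84}.
The runtime estimates and the proofs for the parameter $\sC$ are in the appendix.

\subsubsection*{Related work}

The model is due to Hague~\cite{Hague11}.
Esparza, Ganty, and Majumdar~\cite{EGM13} determined its complexity.
Their Copycat Lemma says that a contributor can be duplicated, and their Monotonicity Lemma says, roughly, that additional steps of the leader do no harm.
Monotonicity also underlies the use of downward closures in~\cite{TMW15}.
Our merging lemma draws on both ideas, and merging a computation with itself is a copycat argument.

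The closest work is~\cite{CMS19}.
The idea of indexing a table by loop-free runs of the leader, and of removing loops as they appear, comes from there.
That algorithm determines which short witnesses are valid along which sequences of first writes.
Ours stores sets of contributor states instead, and the merging lemma shows that nothing about first writes has to be remembered.
Sets of contributor states are used in the $\bigO^*(2^{\sC})$ algorithm of~\cite{CMS18}, where different sets are kept apart.
Uniting them is in the spirit of thread-modular model checking~\cite{FQ03}, which in general over-approximates.

Merging is known for register protocols without a leader.
There, two executions can be combined if they write to the registers for the first time in the same order~\cite[Lemma~17]{BMSW22}.
Waldburger~\cite{Waldburger23} uses this to run one saturation per order.
Skeletons play the corresponding role in the presence of a leader.

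\section{Preliminaries}

We recall the model in the notation of~\cite{CMS18} and fix our conventions on running times.

\subsubsection*{Programs}

Let $D$ be a finite data domain and $\mathit{Op}(D)=\{!a,?a \mid a\in D\}$ the set of writes and reads.
A \emph{thread} is a finite automaton $(\mathit{Op}(D),Q,q^0,\delta)$ with $\delta\subseteq Q\times(\mathit{Op}(D)\cup\{\varepsilon\})\times Q$.
A \emph{program} $\prog=(D,a^0,(P_L,P_C))$ has an initial memory value $a^0\in D$, a \emph{leader} thread $P_L$, and a \emph{contributor} thread $P_C$.
We mark their components with the indices $L$ and $C$, and we let $\sL=|Q_L|$, $\sC=|Q_C|$, and $\sD=|D|$.

In $\prog^t$, the leader runs together with $t$ copies of $P_C$.
A \emph{step} consists of one of these $t+1$ threads and one of its transitions.
A finite sequence of steps is a \emph{computation} if two conditions hold.
First, the transitions of each thread form a path from its initial state.
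Second, the memory holds $a$ at each read $?a$.
Here, the memory holds the value of the latest write, or $a^0$ if there has been none.
Note that computations always start in the initial configuration.
Since a contributor may stay idle, we assume $t\geq 1$.
If we speak of a computation without naming $t$, any such $t$ is allowed.

\subsubsection*{Fixed-Parameter Tractability}

A problem with parameter $k$ is \emph{fixed-parameter tractable} if inputs of size $n$ can be decided in time $f(k)\cdot n^{\bigO(1)}$ for a computable $f$.
We abbreviate this by $\bigO^*(f(k))$ and list the parameters in brackets after the name of the problem.
Running times refer to the unit-cost random access machine.

\section{Leader Contributor Reachability}

The problem we want to solve is the following.

\medskip
\noindent\fbox{\parbox{0.97\textwidth}{
\emph{Leader Contributor Reachability} ($\LCR$)\\
\textbf{Input:} A program $\prog=(D,a^0,(P_L,P_C))$ and unsafe states $F_L\subseteq Q_L$.\\
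\textbf{Question:} Does some $\prog^t$ have a computation that ends with the leader in $F_L$?
}}
\medskip

We first treat $\LCR(\sD,\sL)$ and then derive the bound for $\LCR(\sC)$.

\subsection{Parameterization by Memory and Leader}\label{sec:leader}

Our algorithm fills a table that has one set of contributor states for each skeleton.
We obtain the following result.

\begin{theorem}\label{thm:main}
$\LCR$ is decidable in time $\bigO((\sL\cdot\sD)^{\sL}\cdot\sC^2)$.
\end{theorem}

Since $(\sL\cdot\sD)^{\sL}\leq(\sL\cdot(\sD+1))^{\sL\cdot\sD}$, the theorem implies the bound~\eqref{eq:old}, including its polynomial factor.
Since $(\sL\cdot\sD)^{\sL}\leq(\sL+\sD)^{2\sL}$, it also implies the bound of~\cite{CMS19}.

\subsubsection*{Upper Bound}

From one write to the next, the memory holds a fixed value $a$ and the threads do not influence each other.
We call a transition labeled by $!a$, $?a$, or $\varepsilon$ an \emph{$a$-transition}, and a step that takes it an \emph{$a$-step}.
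For states $s,s'$ of a thread, $s\Rightarrow_a s'$ means that a possibly empty path of $a$-transitions leads from $s$ to $s'$.
For $S\subseteq Q_C$, let
\[
\post_a(S)=\{p'\in Q_C \mid p\Rightarrow_a p' \text{ for some } p\in S\}.
\]
Before the threads can use $a$, the leader or a contributor has to write it.
For $q,q'\in Q_L$ and $S\subseteq Q_C$, we say that $(a,q')$ is \emph{enabled at} $(q,S)$ if
\begin{description}
\item[(E1)] $q\xrightarrow{!a}q''\Rightarrow_a q'$ for some $q''\in Q_L$, or
\item[(E2)] $q\Rightarrow_a q'$ and some $r\in S$ has an outgoing transition labeled by $!a$.
\end{description}
A skeleton lists such pairs $(a,q')$, with the loops of the leader erased.

\begin{definition}
A \emph{skeleton} is a non-empty word $\pi=(a_0,q_0)\dots(a_k,q_k)$ over $D\times Q_L$ in which $a_0=a^0$ and the states $q_i$ are pairwise distinct.
We set $\last(\pi)=q_k$.
For $(a,q')\in D\times Q_L$, we define the skeleton
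\[
\pi\circ(a,q')=
\begin{cases}
(a_0,q_0)\dots(a_j,q_j) & \text{if } q'=q_j \text{ for some } j,\\
(a_0,q_0)\dots(a_k,q_k)(a,q') & \text{otherwise.}
\end{cases}
\]
\end{definition}

In both cases, the last state of $\pi\circ(a,q')$ is $q'$.

\begin{definition}
The \emph{table} $T$ is the least assignment of sets $T[\pi]\subseteq Q_C$ to skeletons $\pi$ that satisfies the following rules.
\begin{description}
\item[(T1)] If $q^0_L\Rightarrow_{a^0}q$, then $\post_{a^0}(\{q^0_C\})\subseteq T[(a^0,q)]$.
\item[(T2)] If $(a,q')$ is enabled at $(\last(\pi),T[\pi])$, then $\post_a(T[\pi])\subseteq T[\pi\circ(a,q')]$.
\end{description}
\end{definition}

Both $\post_a(S)$ and being enabled at $(q,S)$ are monotone in $S$.
So the least assignment exists, and it is found by applying the rules to initially empty sets until nothing changes.
We illustrate this on an example.

\begin{example}
Consider the following threads, with initial states $s_0$ and $p_0$ and with $F_L=\{s_3\}$:
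\begin{align*}
P_L:&\quad s_0\xrightarrow{!a}s_1,\quad s_0\xrightarrow{!b}s_1,\quad s_1\xrightarrow{?c}s_2\xrightarrow{?d}s_3,\\
P_C:&\quad p_0\xrightarrow{?a}p_1\xrightarrow{!c}p_1,\quad p_0\xrightarrow{?b}p_2\xrightarrow{!d}p_2.
\end{align*}
Let $\pi=(a^0,s_0)$.
The non-empty entries are $T[\pi]=\{p_0\}$,
\[
T[\pi(a,s_1)]=T[\pi(a,s_1)(c,s_2)]=\{p_0,p_1\},\quad\text{and}\quad T[\pi(b,s_1)]=\{p_0,p_2\}.
\]
The program is safe, since the leader can obtain $c$ or $d$ but not both.
Note that uniting the two entries that end in $s_1$ would give the wrong answer.

Now add the transition $s_2\xrightarrow{\varepsilon}s_0$.
Then $(c,s_0)$ is enabled at $(s_1,\{p_0,p_1\})$.
Since $\pi(a,s_1)\circ(c,s_0)=\pi$, state $p_1$ flows back into $T[\pi]$.
We get $T[\pi(b,s_1)]=Q_C$ and then $T[\pi(b,s_1)(c,s_2)(d,s_3)]=Q_C$.
Indeed, the leader can now write $a$ in a loop before it writes $b$.
\end{example}

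The next two lemmas say that the table decides $\LCR$ and can be computed fast enough.

\begin{lemma}\label{lem:correct}
Let $q\in Q_L$.
Some computation ends with the leader in $q$ if and only if $T[\pi]\neq\emptyset$ for some skeleton $\pi$ with $\last(\pi)=q$.
\end{lemma}

\begin{lemma}\label{lem:time}
The table $T$ can be computed in time $\bigO((\sL\cdot\sD)^{\sL}\cdot\sC^2)$.
\end{lemma}

Theorem~\ref{thm:main} follows: we compute $T$ and look for a non-empty entry $T[\pi]$ with $\last(\pi)\in F_L$.
Lemma~\ref{lem:time} holds because there are $\bigO((\sL\cdot\sD)^{\sL-1})$ skeletons and each costs $\bigO(\sL\cdot\sD\cdot\sC^2)$ time.
The calculation is in Appendix~\ref{app:leader}.
We turn to Lemma~\ref{lem:correct}.

\subsubsection*{Correctness}

We first say what it means for a computation to have a given skeleton.
The blocks $\rho_i$ below move along the skeleton, and the blocks $\lambda_i$ are the erased loops.

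\begin{definition}
A computation \emph{follows} the skeleton $(a_0,q_0)\dots(a_k,q_k)$ if it can be written as $\rho_0\lambda_0\,\rho_1\lambda_1\dots\rho_k\lambda_k$ such that for all $i$:
\begin{description}
\item[(F1)] $\rho_i$ consists of $a_i$-steps, and it starts with a write if $i\geq 1$,
\item[(F2)] $\lambda_i$ is empty or starts with a write,
\item[(F3)] the leader is in $q_i$ after $\rho_i$ and again after $\lambda_i$.
\end{description}
\end{definition}

By (F1) and $a_0=a^0$, the memory holds $a_i$ after $\rho_i$.

\begin{lemma}[Merging]\label{lem:merge}
Let $\sigma$ and $\sigma'$ be computations of $\prog^t$ and $\prog^{t'}$ that both follow $\pi$.
Then a computation of $\prog^{t+t'}$ follows $\pi$ and ends with the first $t$ contributors in the same states as $\sigma$ and the other $t'$ in the same states as $\sigma'$.
\end{lemma}

\begin{proof}
Let $\sigma=\rho_0\lambda_0\dots\rho_k\lambda_k$ and $\sigma'=\rho'_0\lambda'_0\dots\rho'_k\lambda'_k$ be as in the definition, with the contributors of $\sigma'$ renamed to $t+1,\dots,t+t'$.
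Let $\hat\rho_i$ be $\rho'_i$ without the steps of the leader.
Consider the sequence
\[
(\rho_0\hat\rho_0)(\lambda_0\lambda'_0)\;(\rho_1\hat\rho_1)(\lambda_1\lambda'_1)\;\dots\;(\rho_k\hat\rho_k)(\lambda_k\lambda'_k).
\]
Each contributor takes exactly its old path.
The leader takes its path from $\sigma$, with the loop of $\lambda'_i$ on $q_i$ inserted at a point where it is in $q_i$.

We check the reads.
The block $\rho_0$ is still at the beginning.
Each other non-empty block $\rho_i$, $\lambda_i$, or $\lambda'_i$ starts with a write.
So the reads in all these blocks see the same values as before.
The block $\hat\rho_i$ starts with $a_i$ in the memory and has only $a_i$-steps, so its reads succeed as well.
Hence, the sequence is a computation, and the bracketed blocks satisfy (F1) to (F3).
\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:correct}]
For the direction from left to right, we show that each computation has a skeleton $\pi$ such that it ends with the leader in $\last(\pi)$ and all contributors in $T[\pi]$.
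This entry is non-empty since $t\geq 1$.
We use induction on the number of writes.
A computation without writes has only $a^0$-steps, and (T1) gives the claim.
Otherwise, split the computation into $\sigma\rho$, where $\rho$ starts with the last write, say $!a$.
Then $\rho$ consists of $a$-steps.
Let $q'$ be the state of the leader after $\rho$, and let $\pi$ be the skeleton that the induction provides for $\sigma$.
The pair $(a,q')$ is enabled at $(\last(\pi),T[\pi])$, by (E1) if the writer is the leader and by (E2) if it is a contributor.
After $\rho$, all contributors are in $\post_a(T[\pi])$.
By (T2), the skeleton $\pi\circ(a,q')$ is as required.

For the converse, let $R[\pi]$ be the set of all $p\in Q_C$ such that some computation follows $\pi$ and ends with a contributor in $p$.
We show that $R$ satisfies (T1) and (T2).
Then $T[\pi]\subseteq R[\pi]$ by minimality.
So a non-empty entry $T[\pi]$ yields a computation that follows $\pi$, and by (F3) it ends with the leader in $\last(\pi)$.

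For (T1), let $q^0_L\Rightarrow_{a^0}q$ and $q^0_C\Rightarrow_{a^0}p$.
Running these two paths one after the other is a computation.
It follows $(a^0,q)$, with $\lambda_0$ empty.

For (T2), let $\pi=(a_0,q_0)\dots(a_k,q_k)$, let $(a,q')$ be enabled at $(q_k,R[\pi])$, and let $p\in R[\pi]$ and $p\Rightarrow_a p'$.
Take a computation that follows $\pi$ and ends with a contributor in $p$.
We extend it by a block $\rho$.
\begin{itemize}
\item In case (E1), the leader runs $q_k\xrightarrow{!a}q''\Rightarrow_a q'$, and then the contributor runs $p\Rightarrow_a p'$.
\item In case (E2), some $r\in R[\pi]$ has an outgoing write $!a$.
By Lemma~\ref{lem:merge}, we may assume that the computation ends with a second contributor in $r$.
This contributor writes $a$, the leader runs $q_k\Rightarrow_a q'$, and the first contributor runs $p\Rightarrow_a p'$.
\end{itemize}
In both cases, $\rho$ starts with a write, consists of $a$-steps, and ends with the leader in $q'$.
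If $q'$ does not occur in $\pi$, we take $\rho_{k+1}=\rho$ and let $\lambda_{k+1}$ be empty.
If $q'=q_j$, we take everything after $\rho_j$ as the new $\lambda_j$.
It starts with a write since each of its non-empty blocks does.
Either way, the extended computation follows $\pi\circ(a,q')$.
Hence, $p'\in R[\pi\circ(a,q')]$.
\qed
\end{proof}

\subsection{Parameterization by Contributors}\label{sec:contributor}

If the contributor is small, it is cheaper to enumerate sets of contributor states than skeletons.
This recovers the $\bigO^*(2^{\sC})$ bound of~\cite{CMS18}, with a smaller polynomial factor.

\begin{theorem}\label{thm:contributor}
$\LCR$ is decidable in time $\bigO(2^{\sC}\cdot\sD\cdot(\sL^2+\sC^2))$.
\end{theorem}

We use a variant $\mathcal{G}$ of the saturation graph from~\cite{CMS18}.
Its nodes are the pairs $(q,S)$ with $q\in Q_L$ and $S\subseteq Q_C$.
The \emph{initial nodes} are $(q,\post_{a^0}(\{q^0_C\}))$ with $q^0_L\Rightarrow_{a^0}q$.
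There is an edge from $(q,S)$ to $(q',\post_a(S))$ whenever $(a,q')$ is enabled at $(q,S)$.

\begin{lemma}\label{lem:graph}
Let $q\in Q_L$.
Some computation ends with the leader in $q$ if and only if some node $(q,S)$ is reachable in $\mathcal{G}$ from an initial node.
\end{lemma}

The graph has $2^{\sC}\cdot\sL$ nodes, each with at most $\sL\cdot\sD$ successors.
So a plain graph search decides $\LCR$ in time $\bigO^*(2^{\sC})$.
Appendix~\ref{app:contributor} proves the lemma and determines the polynomial factor.

\section{Conclusion}

We have shown that $\LCR$ is decidable in time $\bigO((\sL\cdot\sD)^{\sL}\cdot\sC^2)$.
Computations that follow the same skeleton can be merged, and so one set of contributor states per skeleton describes all of them.
This gives the upper bounds of~\cite{CMS18,CMS19} for $\LCR$ without first writes, validity checks, or counting of contributors.

The new bound fits the known lower bounds.
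The problem $\LCR(\sL)$ is $\mathsf{W}[1]$-hard~\cite{CMS18}, so a bound $\bigO^*(f(\sL))$ is unlikely.
Moreover, the reduction from $k\times k$ Clique in~\cite{CMS18} has $\sL=\sD=3k+1$.
Under the Exponential Time Hypothesis, it therefore excludes the running time $\bigO^*((\sL\cdot\sD)^{o(\sL)})$.

\appendix

\section{Proofs for Section~\ref{sec:leader}}\label{app:leader}

\subsection*{Proof of Lemma~\ref{lem:time}}

A skeleton of length $m$ is given by $m$ distinct states and $m-1$ values.
Since $\sL!\leq\sL^{\sL-1}$, the number of skeletons is
\[
\sum_{m=1}^{\sL}\frac{\sL!}{(\sL-m)!}\cdot\sD^{m-1}\;\leq\; e\cdot\sL!\cdot\sD^{\sL-1}\;\leq\; e\cdot(\sL\cdot\sD)^{\sL-1}.
\]

We write the rules as Horn clauses.
Variable $x_{\pi,p}$ stands for $p\in T[\pi]$, and $y_{\pi,a,p}$ stands for $p\in\post_a(T[\pi])$.
Rule (T1) gives the facts $x_{(a^0,q),p}$ for $q^0_L\Rightarrow_{a^0}q$ and $q^0_C\Rightarrow_{a^0}p$.
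The definition of $\post_a$ and rule (T2) give
\begin{align*}
x_{\pi,p}&\to y_{\pi,a,p},\\
y_{\pi,a,p}&\to y_{\pi,a,p'} &&\text{if an $a$-transition leads from $p$ to $p'$,}\\
y_{\pi,a,p}&\to x_{\pi\circ(a,q'),p} &&\text{if } \last(\pi)\xrightarrow{!a}q''\Rightarrow_a q' \text{ for some } q'',\\
x_{\pi,r}\wedge y_{\pi,a,p}&\to x_{\pi\circ(a,q'),p} &&\text{if } \last(\pi)\Rightarrow_a q' \text{ and $r$ has an outgoing $!a$.}
\end{align*}
The least model of these clauses describes $T$.
There are $\bigO(\sL\cdot\sD\cdot\sC^2)$ clauses per skeleton, each of constant size.
So the formula has size $\bigO((\sL\cdot\sD)^{\sL}\cdot\sC^2)$.

The formula can be built within the same bound.
The conditions on $P_L$ take two graph searches per pair $(q,a)$, one from $q$ and one from its $!a$-successors.
This is $\bigO(\sL^3\cdot\sD)\subseteq\bigO((\sL\cdot\sD)^{\sL})$ time in total.
The conditions on $P_C$ take $\bigO(\sD\cdot\sC^2)$ time.
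We keep the skeletons in a prefix tree.
Each $\pi\circ(a,q')$ is $\pi$, a child of $\pi$, or an ancestor of $\pi$, so all of them are located in $\bigO(\sL\cdot\sD)$ time per skeleton.
Finally, unit propagation computes the least model of a set of definite Horn clauses in time linear in its size~\cite{DG84}.
\qed

\section{Proofs for Section~\ref{sec:contributor}}\label{app:contributor}

\subsection*{Proof of Lemma~\ref{lem:graph}}

For each computation, there is a reachable node $(q,S)$ such that the computation ends with the leader in $q$ and all contributors in $S$.
As in Lemma~\ref{lem:correct}, we use induction on the number of writes.
Without writes, an initial node is as required.
Otherwise, let $(q,S)$ be the node for the part before the last write $!a$, and let $q'$ be the state in which the leader ends.
Then $(a,q')$ is enabled at $(q,S)$, and the successor $(q',\post_a(S))$ is as required.

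Conversely, each reachable node $(q,S)$ has a skeleton $\pi$ with $\last(\pi)=q$ and $q^0_C\in S\subseteq T[\pi]$.
For initial nodes, this is (T1).
Along an edge given by $(a,q')$, we pass from $\pi$ to $\pi\circ(a,q')$.
The property is preserved by monotonicity, (T2), and $S\subseteq\post_a(S)$.
Now Lemma~\ref{lem:correct} provides the computation.
\qed

\subsection*{Proof of Theorem~\ref{thm:contributor}}

We replace the edges of $\mathcal{G}$ by paths through auxiliary nodes $(q,a,S)$, using the edges
\begin{align*}
(q,S)&\to(q'',a,S) &&\text{if } q\xrightarrow{!a}q'',\\
(q,S)&\to(q,a,S) &&\text{if some $r\in S$ has an outgoing $!a$,}\\
(q,a,S)&\to(q',a,S) &&\text{if an $a$-transition leads from $q$ to $q'$,}\\
(q,a,S)&\to(q,\post_a(S)).
\end{align*}
By (E1) and (E2), reachability among the original nodes is unchanged.
Each of the $2^{\sC}\cdot\sD$ pairs $(S,a)$ contributes $\bigO(\sL^2)$ nodes and edges.
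Computing $\post_a(S)$ and testing for an outgoing $!a$ takes $\bigO(\sC^2)$ time per pair.
Hence, the graph can be built and searched in time $\bigO(2^{\sC}\cdot\sD\cdot(\sL^2+\sC^2))$.
By Lemma~\ref{lem:graph}, this decides $\LCR$.
\qed

\end{document}
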